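\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
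\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Rationality of fields of unitary invariants]{Rationality of fields of \\ unitary invariants of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the field of rational invariants of an $n\times n$ matrix under unitary similarity, for $\CC/\RR$ and for any other quadratic extension in characteristic zero. We prove that this field is rational for $n\le5$ and stably rational for every divisor $n$ of $420$. It follows that the field of local unitary invariants of mixed states is rational over $\RR$ for any number of particles with at most five levels each.
\end{abstract}

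\maketitle

\section{Introduction}

The classification of complex matrices up to unitary similarity is a classical problem. Specht \cite{Specht} showed that the traces of words in $x$ and $x^*$ separate the orbits, and these traces generate the polynomial invariants (see \cite{Procesi}). They satisfy many relations, so it is natural to ask for free parameters: is the field $\RR(M_n(\CC))^{\Un(n)}$ purely transcendental over $\RR$? This is Noether's problem for the projective unitary group.

The complexification of this field is the center $Z(n)$ of the generic division algebra of degree $n$, which has been studied extensively. It is classical that $Z(2)$ is rational, and Formanek proved the same for $n=3,4$ in \cite{F3,F4}. Bessenrodt and Le Bruyn \cite{BL} proved stable rationality for $n=5,7$. Together with a theorem of Katsylo \cite{Katsylo} and Schofield \cite{Schofield}, this gives stable rationality for all $n\mid420$. Very recently, Belmans \cite{Belmans} proved that $Z(5)$ is rational. The corresponding problems for orthogonal and symplectic involutions were studied by Saltman in \cite{Saltman} and by Saltman and Tignol in \cite{ST}.

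In this paper, we treat unitary involutions. The results on $Z(n)$ do not answer the question, because rationality does not descend along field extensions. For instance, Merkurjev \cite{Merkurjev} found forms of classical groups for which Noether's problem has a negative answer, although it has a positive answer over the algebraic closure. We do not know of earlier rationality results for unitary similarity when $n\ge4$. We show that all the above theorems on $Z(n)$ hold for every unitary form (see Theorem \ref{main} for the general statement).

\begin{theo}
The field $\RR(M_n(\CC))^{\Un(n)}$ is rational over $\RR$ for $n\le5$, and it is stably rational for every $n$ dividing $420$. The same holds when $\CC/\RR$ is replaced by any quadratic extension of fields of characteristic zero.
\end{theo}

For $n=5,7$, conjugation twists the lattices which describe $Z(n)$ by a sign. We control this twist by playing the $2$-torsion of torsors against the odd torsion of extension classes. For composite $n$, we regard the quotient as the space of triples of Hermitian forms. This is a twisted form of the moduli space of representations with dimension vector $(n,n)$ of the Kronecker quiver with three arrows.

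As an application, we prove the rationality of the field of local unitary invariants of mixed states when all local dimensions are at most $5$ (Corollary \ref{LU}). The case of two qubits was studied in \cite{CCKR}.

\bigskip

\noindent
\textbf{Conventions}.
We fix a field $k$ of characteristic zero and $d\in k^\times$, and put $k'=k[t]/(t^2-d)$. We allow $d$ to be a square. For a field $K\supset k$ we write $K'=K\otimes_kk'$, and $R$ denotes Weil restriction. Varieties are geometrically integral. We write $X\approx Y$ if $X$ and $Y$ are birational, and $X\sim Y$ if they are stably birational. For a linear algebraic group $G$ acting on $X$, the symbol $X/G$ denotes any variety with function field $k(X)^G$.

\section{Preliminaries}

This section collects the facts about quotients, tori and lattices which are used in Section 3.

\subsection{Birational quotients}

We use two standard tools, the no-name lemma and the slice method. See \cite{CTS} for these and \cite{Serre} for twisting by torsors.

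\begin{lemm}\label{tools}
Let $G$ be a linear algebraic group acting on a variety $X$.
\begin{enumerate}
\item Suppose that the action is generically free, so that the generic fiber of $X\dashrightarrow X/G$ is a $G$-torsor $\cE$. For a $G$-variety $Z$, the generic fiber of $(X\times Z)/G\dashrightarrow X/G$ is birational to the twist of $Z$ by $\cE$. For an equivariant vector bundle $E$ of rank $m$ on $X$, we have $E/G\approx X/G\times\Af^m$.
\item If $X\dashrightarrow G/H$ is an equivariant rational map whose fiber over the base point is a variety $Z$, then $X/G\approx Z/H$.
\end{enumerate}
\end{lemm}

Note also that $X/G$ does not change if we twist both $X$ and $G$ by the same $G$-torsor.

\subsection{Lattices and tori}

Let $\Gamma=\fS_n\times C_2$. Let $\delta$ be the sign character of $\fS_n$ and let $\eps$ be the nontrivial character of $C_2$. By a \emph{lattice} we mean a $\Gamma$-lattice. An $\fS_n$-lattice is given the trivial action of $C_2$, and $\ZZ^m$ denotes a trivial lattice. For a character $\psi\colon\Gamma\to\{\pm1\}$ we write $M^\psi=M\otimes\psi$.

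For a lattice $M$, let $\TT(M)$ be the $k$-torus obtained by twisting $\operatorname{Spec}k[M]$ by the $C_2$-torsor $\operatorname{Spec}k'$. It carries an action of $\fS_n$. Given a field $K\supset k$ and an \'etale $K$-algebra $L$ of degree $n$, we can twist once more by the $\fS_n$-torsor of $L$. We denote the resulting $K$-torus by $T_L(M)$.

\begin{defi}
We write $M\approx M'$ if $T_L(M)$ and $T_L(M')$ are $K$-birational for all pairs $(K,L)$. We write $M\sim M'$ if $M\oplus\ZZ^a\approx M'\oplus\ZZ^b$ for some $a,b$. We denote by $e(M)$ the least positive integer which kills $H^1(K,T_L(M))$ for all $(K,L)$.
\end{defi}

Both relations are compatible with direct sums. A \emph{signed permutation lattice} is a lattice with a basis which is permuted up to sign.

\begin{lemm}\label{tori}
\begin{enumerate}
\item If $M$ is a signed permutation lattice, then $M\approx\ZZ^{\rk M}$ and $e(M)\mid2$.
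\item If multiplication by $m$ on $M$ factors through a permutation lattice, then $e(M)\mid m$.
\item Let $\Gamma_0\subset\Gamma$ have index $2$. Then tensoring with $\ZZ[\Gamma/\Gamma_0]$ preserves the relations $\approx$ and $\sim$.
\item If $\fS_n$ acts faithfully on $M_0$ and $M\approx M'$, then
$$\TT(M_0\oplus M)/\fS_n\approx\TT(M_0\oplus M')/\fS_n.$$
\item If $\fS_n$ acts faithfully on both $M$ and $M'$, and $M\sim M'$, then $\TT(M)/\fS_n\sim\TT(M')/\fS_n$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), the torus $T_L(M)$ is a product of Weil restrictions of one-dimensional tori. A one-dimensional torus is rational and its $H^1$ is killed by $2$. Statement (2) follows from Hilbert's Theorem 90. In (3), the operation on tori is base change to a quadratic \'etale algebra followed by Weil restriction. Statement (4) is Lemma \ref{tools}(1) for $X=\TT(M_0)$. For (5), apply (4) with $M_0$ a faithful permutation lattice, and then remove $M_0$ from each side by (1) and (4).
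\end{proof}

\begin{lemm}\label{split}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices whose class in $\Ext^1_\Gamma(M'',M')$ is killed by an integer prime to $e(M'')$. Then $M\approx M'\oplus M''$.
\end{lemm}

\begin{proof}
The map $T_L(M)\to T_L(M')$ is a torsor under $T_L(M'')$. The class of its generic fiber depends additively on the class of the extension. It is therefore killed by two coprime integers, and the torsor is generically trivial.
\end{proof}

\subsection{The root lattice $A_{n-1}$}

Let $U$ be the permutation $\fS_n$-lattice with basis $u_1,\dots,u_n$, let $\sigma\colon U\to\ZZ$ be the sum of coordinates, and put $\mathbf 1=\sum u_i$. We set
$$A=\ker\sigma,\qquad A^\vee=U/\ZZ\mathbf 1,\qquad\Lambda={\textstyle\bigwedge^2}A.$$
We regard $A$ as a sublattice of index $n$ in $A^\vee$. Multiplication by $n$ on $A^\vee$ factors through $U$, so $e(A^\vee)\mid n$.

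Let $P$ be the permutation $\fS_n$-lattice with basis $e_{ij}$, $i\ne j$. Sending $e_{ij}$ and $u_i\wedge u_j$ to $u_i-u_j$, we get exact sequences
\begin{equation}\label{flows}
0\to\Omega\to P\to A\to0,\qquad 0\to\Lambda\to{\textstyle\bigwedge^2}U\to A\to0.
\end{equation}
The first one defines $\Omega$, which is isomorphic to $A\otimes A$ (see \cite[Section 2]{LRRS}). The maps $u_i\mapsto\sum_{j\ne i}e_{ij}$ and $u_i\mapsto u_i\wedge\mathbf 1$, restricted to $A$, are sections up to the factor $n$. Hence the classes of both sequences are killed by $n$.

We need the following two results about $\fS_n$-lattices. Belmans traces the first one to work of Farb and Looijenga.

\begin{prop}[Lemmas 7, 8 and 10 of \cite{Belmans}]\label{five}
Let $n=5$. There is an exact sequence
\begin{equation}\label{star}
0\to A^\vee\to{\textstyle\bigwedge^2}U\to\Lambda^\delta\to0
\end{equation}
whose first map is $u\mapsto u\wedge\mathbf 1$. Moreover, $\Lambda$ has a basis which the alternating group $\fA_5$ permutes up to sign.
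\end{prop}

The composition $A^\vee\to\bigwedge^2U\to A\subset A^\vee$ is multiplication by $5$, so the class of \eqref{star} is killed by $5$.

\begin{prop}[\cite{BL}; see also Proposition 2.12.2 of \cite{Lorenz}]\label{seven}
Let $n=7$. Then $\Omega$ and $A^\vee$ embed in a common $\fS_7$-lattice in such a way that both quotients are permutation lattices.
\end{prop}

By Lemma \ref{split}, this gives $\Omega\sim A^\vee$ for $n=7$. The next fact is also well known, and we include its short proof.

\begin{lemm}\label{invertible}
If $n$ is prime, then $\Omega$ is a direct summand of a permutation lattice.
\end{lemm}

\begin{proof}
A lattice is a direct summand of the sum of the lattices induced from its restrictions to Sylow subgroups. So it suffices to consider these restrictions. On $\fS_{n-1}$, the first sequence in \eqref{flows} is split by $u_i-u_n\mapsto e_{in}$. On the cyclic group $C_n$, the lattice $P$ is free. Comparing with $0\to\ZZ\to\ZZ[C_n]\to A\to0$, we get $\Omega\oplus\ZZ[C_n]\cong\ZZ\oplus P$ from Schanuel's lemma.
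\end{proof}

\section{Unitary invariants of matrices}

We now introduce the quotients in question and treat them one degree at a time.

\subsection{Generalities on unitary invariants}

Let $x\mapsto x^*$ be the conjugate transpose on $M_n(k')$, and let $H_n$ be the $k$-vector space of Hermitian matrices. Let $\Un_n$ be the $k$-group defined by $gg^*=1$. Its center is $\Un_1$, and we put
$$G_n=\Un_n/\Un_1,\qquad X_{n,r}=H_n^r/G_n,\qquad X_n=X_{n,2}.$$
Since $M_n(k')=H_n\oplus\sqrt d\,H_n$, the function field of $X_n$ is the field of invariants of one matrix under unitary similarity. If $d$ is a square, then $H_n\cong M_n(k)$, $G_n\cong\PGL_n$ and $k(X_n)=Z(n)$. In particular, for any $d$ the action on $H_n^2$ is generically free, $\dim X_n=n^2+1$, and
\begin{equation}\label{more}
X_{n,r}\approx X_n\times\Af^{(r-2)n^2}\qquad(r\ge2).
\end{equation}

Write $H_n=\ft\oplus W$, where $\ft$ consists of the diagonal matrices and $W$ of the matrices with zero diagonal. Let $T\subset G_n$ be the diagonal torus and let $N=T\rtimes\fS_n$ be its normalizer. Let $P'$ be the $\fS_n$-lattice $P$ with the action of $C_2$ given by $e_{ij}\mapsto e_{ji}$, and let $\Omega'\subset P'$ be the sublattice with the same underlying group as $\Omega$. The following is the unitary version of the description of $Z(n)$ by Procesi and Formanek \cite{F3}.

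\begin{lemm}\label{slice}
For $n\ge3$, the group $N$ acts generically freely on $W$, and
$$X_n\approx W/N\times\Af^{2n},\qquad W/N\approx\TT(\Omega')/\fS_n.$$
\end{lemm}

\begin{proof}
The matrices in $W$ with invertible off-diagonal entries form the torus $\TT(P')$, where $e_{ij}$ is the entry $x_{ij}$. The torus $T$ acts on $x_{ij}$ with weight $u_i-u_j$. These weights generate the character group of $T$, so $T$ acts freely on $\TT(P')$ with quotient $\TT(\Omega')$. The group $\fS_n$ acts faithfully on $\Omega'$, which contains the elements $e_{ij}+e_{ji}$. Thus $N$ acts generically freely on $W$.

Sending a general pair of matrices to the centralizer of the first one, we get an equivariant map $H_n^2\dashrightarrow G_n/N$. Lemma \ref{tools} gives $X_n\approx(\ft\oplus\ft\oplus W)/N\approx W/N\times\Af^{2n}$.
\end{proof}

For odd $n$ we can split off more variables. When $d$ is a square, this is due to Lorenz, Reichstein, Rowen and Saltman \cite[Proposition 4.1]{LRRS}, and their approach is compatible with conjugation.

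\begin{prop}\label{odd}
For odd $n\ge5$, we have $X_n\approx\TT(\Lambda^\eps)/\fS_n\times\Af^{n(n+3)/2}$.
\end{prop}

\begin{proof}
Let $Q$ be the permutation lattice on the edges $\{i,j\}$ of the complete graph, and define $\deg\colon Q\to U$ by $\{i,j\}\mapsto u_i+u_j$. Let $\Sigma=\deg^{-1}(2U)$. It is generated by the doubled edges and the triangles. So the map $e_{ij}\mapsto\{i,j\}$ sends $\Omega'$ onto $\Sigma$. Its kernel consists of the antisymmetric elements of $\Omega'$, and we get an exact sequence
\begin{equation}\label{sym}
0\to\Lambda^\eps\to\Omega'\to\Sigma\to0.
\end{equation}

Let $U_0=\sigma^{-1}(2\ZZ)$. The map $Q\oplus U\to U_0$, $(c,u)\mapsto\deg c-2u$, has kernel isomorphic to $\Sigma$. Define $s\colon U\to Q$ by $s(u_i)=\sum_{j\ne i}\{i,j\}$, so that $\deg s(u)=(n-2)u+\sigma(u)\mathbf 1$. Then
$$u\mapsto\Big(s(u),\ \tfrac12\big((n-3)u+\sigma(u)\mathbf 1\big)\Big)$$
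is a section, and $\Sigma\oplus U_0\cong Q\oplus U$. Similarly, the map $U\oplus\ZZ\to\ZZ$, $(u,m)\mapsto\sigma(u)-2m$, has kernel isomorphic to $U_0$ and the section $1\mapsto(\mathbf 1,\frac{n-1}2)$. It follows that
$$\Sigma\oplus U\oplus\ZZ\cong\Sigma\oplus U_0\oplus\ZZ\cong Q\oplus U\oplus\ZZ.$$
Hence $e(\Sigma)=1$, and $T_L(\Sigma)\times\Af^{n+1}$ is rational for all $(K,L)$.

The group $\fS_n$ acts faithfully on $\Lambda$. By \eqref{sym}, the generic fiber of $\TT(\Omega')/\fS_n\dashrightarrow\TT(\Lambda^\eps)/\fS_n$ is a torsor under some $T_L(\Sigma)$. It is therefore trivial, and its product with $\Af^{2n}$ is rational of dimension $\binom n2+2n$. Now apply Lemma \ref{slice}.
\end{proof}

\begin{lemm}\label{circle}
The variety $\TT((A^\vee)^\eps)/\fS_n$ is rational.
\end{lemm}

\begin{proof}
The torus is $\{z\in\Un_1^n: z_1\cdots z_n=1\}$. Over $\bar k$, the elementary symmetric functions $c_1,\dots,c_{n-1}$ identify its quotient with $\Af^{n-1}$. Since $\bar z_i=z_i^{-1}$, the quotient over $k$ is the $k$-vector space $\{c\in(k')^{n-1}:\bar c_j=c_{n-j}\}$.
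\end{proof}

\subsection{Degree 2, 3 and 4 cases}

Clearly $X_1=\Af^2$. The invariants $\tr x$, $\tr y$, $\tr x^2$, $\tr xy$, $\tr y^2$ of a pair $(x,y)\in H_2^2$ are defined over $k$, and they freely generate the invariant field over $\bar k$. So $X_2$ is rational.

\begin{prop}\label{n3}
The variety $X_3$ is rational.
\end{prop}

\begin{proof}
Put $s_1=x_{23}x_{32}$, $s_2=x_{13}x_{31}$, $s_3=x_{12}x_{21}$ and $x_{12}x_{23}x_{31}=p+q\sqrt d$. Then $\TT(\Omega')$ is an open subset of the hypersurface
$$p^2-dq^2=s_1s_2s_3.$$
The group $\fS_3$ permutes the $s_i$, fixes $p$, and acts on $q$ by $\delta$. Divide all five coordinates by $s_1+s_2+s_3$. The equation expresses $s_1+s_2+s_3$ rationally in terms of the ratios, so the hypersurface is equivariantly birational to the hyperplane $s_1+s_2+s_3=1$. This hyperplane is the sum of the reflection representation and two characters. Its quotient is rational by Lemma \ref{tools}(1), and Lemma \ref{slice} completes the proof.
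\end{proof}

For $n=4$ we use the exceptional isomorphism $A_3=D_3$.

\begin{prop}\label{n4}
The variety $X_4$ is rational.
\end{prop}

\begin{proof}
The special unitary group acts on $\bigwedge^2(k')^4$. It preserves the Pfaffian and commutes with the semilinear Hodge star, which is an involution. The fixed vectors of the star form a $6$-dimensional quadratic space $(V,q)$ over $k$, and $G:=G_4\cong\SO(q)/\pm1$. The pairs of opposite weights of the diagonal torus give an orthogonal decomposition $V=V_1\oplus V_2\oplus V_3$ into planes, and $N$ is the stabilizer of the set $\{V_1,V_2,V_3\}$. Let $\ft_0=\bigoplus\so(V_i)$ and $\Gr=\Gr(2,V)$.

First, every twist of $\Gr$ by an $N$-torsor is rational. Indeed, the corresponding twist of $\operatorname{End}(V)$ has degree $6$ and an orthogonal involution, so it is $M_3(D)$ for a quaternion algebra $D$. The twist of $\Gr$ is the projective plane over $D$, which contains the affine space $D^2$ as an open subset.

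Next, $N$ acts generically freely on $\Gr$. We check this over $\bar k$. A general plane $\Pi$ projects isomorphically onto each $V_i$, and pulling back $q$ gives three general binary forms $q_1,q_2,q_3$ on $\Pi$. Suppose that $g\in\SO(q)$ permutes the $V_i$ and preserves $\Pi$. Then $g|_\Pi$ permutes the $q_i$ and preserves their sum, so it has determinant $\pm1$. The $q_i$ have distinct discriminants, so each of them is fixed. They span the space of binary quadratic forms, so $g|_\Pi=\pm1$. Since $g$ commutes with the three projections, $g=\pm1$.

By these two facts and Lemmas \ref{tools} and \ref{slice}, we have
\begin{align*}
X_4&\approx W/N\times\Af^8\approx(W\times\Gr)/N\approx\Gr/N\times\Af^{12}\\
&\approx(\ft_0\times\Gr)/N\times\Af^9\approx(\so(q)\times\Gr)/G\times\Af^9.
\end{align*}

We now take another slice. For a general $(x,\Pi)\in\so(q)\times\Gr$, the flag $\Pi\subset\Pi+x\Pi\subset V$ determines an ordered orthogonal decomposition of $V$ into three planes. This is an equivariant map to $G/H$, where $H$ is the subgroup of determinant one in $\widetilde H=\big(\prod\Or(V_i)\big)/\pm1$. On its fiber over $(V_1,V_2,V_3)$ we have $\Pi=V_1$, and $x$ runs through an open subset of
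$$\{x\in\so(q):xV_1\subset V_1\oplus V_2\}=\ft_0\oplus E,\qquad E=\Hom(V_2,V_1)\oplus\Hom(V_2,V_3).$$
Taking graphs embeds $E$ as an open subset of $\Gr$, so $H\subset N$ acts generically freely on $E$. Therefore $X_4\approx E/H\times\Af^{12}$.

For $(f,g)\in E$, consider the self-adjoint operators $a=f^*f$ and $b=g^*g$ on $V_2$. Write $a=\lambda+a_0$ and $b=\mu+b_0$ with scalars $\lambda,\mu$ and traceless $a_0,b_0$. Define scalars by
$$a_0^2=\alpha,\qquad b_0^2=\beta,\qquad a_0b_0+b_0a_0=2p.$$
The pair $(a,b)$ determines a general $(f,g)$ up to $\Or(V_1)\times\Or(V_3)$, and $\lambda,\mu,\alpha,\beta,p$ freely generate the $\Or(V_2)$-invariants of $(a,b)$. So they freely generate $k(E)^{\widetilde H}$. Choose bases of the $V_i$ and a nonzero linear form $\ell$ on the line $\so(V_2)$, and put
$$w=\det f\cdot\det g\cdot\ell([a,b]).$$
The group $\widetilde H$ acts on $w\neq0$ by the determinant, so $k(E)^H=k(\lambda,\mu,\alpha,\beta,p,w)$. We have $\det a=\lambda^2-\alpha$, $\det b=\mu^2-\beta$ and $[a,b]^2=4(p^2-\alpha\beta)$. Hence
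$$w^2=c\,(\lambda^2-\alpha)(\mu^2-\beta)(p^2-\alpha\beta)$$
for some $c\in k^\times$. In terms of $v=w/(\lambda^2-\alpha)$, this reads
$$v^2(\lambda^2-\alpha)=c\,(\mu^2-\beta)(p^2-\alpha\beta),$$
which is linear in $\alpha$. Thus $k(E)^H=k(\lambda,\mu,\beta,p,v)$ is rational.
\end{proof}

\subsection{Degree 5 and 7 cases}

By Proposition \ref{odd} and Lemma \ref{circle}, we have to compare $\Lambda^\eps$ with $(A^\vee)^\eps$. For $n=5$, only $20$ additional variables are available. Belmans \cite{Belmans} compared $\Lambda$ with $A^\vee$ within this bound, and we follow his strategy. However, the coordinates in \cite[Lemma 18]{Belmans} are not permuted up to inversion by the new factor $C_2$. The next lemma takes their place.

\begin{lemm}\label{exchange}
Let $n=5$. Then
\begin{enumerate}
\item $(A^\vee)^\psi\oplus\Lambda^{\psi\delta}\approx\ZZ^{10}$ for every character $\psi\colon\Gamma\to\{\pm1\}$;
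\item $(A^\vee)^\eps\oplus(A^\vee)^{\eps\delta}\oplus\ZZ^{12}\approx\ZZ^{20}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By Proposition \ref{five}, $\Lambda^{\psi\delta}$ is a signed permutation lattice for the subgroup $\fA_5\times C_2$ of index $2$. Restriction and corestriction give $e(\Lambda^{\psi\delta})\mid4$. The twist of \eqref{star} by $\psi$ has class killed by $5$, and its middle term is a signed permutation lattice of rank $10$. So (1) follows from Lemma \ref{split}.

(2) Let $I=\ZZ[\fS_5/\fA_5]$ and $J=I^\eps$. Tensor (1) for $\psi=\eps$ with $I$. By Lemma \ref{tori}(3),
$$(A^\vee\otimes J)\oplus(\Lambda^{\eps\delta}\otimes I)\approx I^{\oplus10}\approx\ZZ^{20}.$$
The lattice $\Lambda^{\eps\delta}\otimes I$ is induced from the restriction of $\Lambda^{\eps\delta}$ to $\fA_5\times C_2$. It is therefore a signed permutation lattice of rank $12$, and
\begin{equation}\label{a}
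(A^\vee\otimes J)\oplus\ZZ^{12}\approx\ZZ^{20}.
\end{equation}

The sum and the difference of the two basis vectors of $J$ span a sublattice $J'\cong\ZZ^\eps\oplus\ZZ^{\eps\delta}$ of index $2$. We want to replace $J$ by $J'$ in \eqref{a}. For $J_0\in\{J,J'\}$, the sequence
$$0\to A\otimes J_0\to U\otimes J_0\to J_0\to0$$
has class killed by $5$, and its last two terms are signed permutation lattices. Lemma \ref{split} gives
\begin{equation}\label{b}
(A\otimes J_0)\oplus\ZZ^2\approx\ZZ^{10}.
\end{equation}
Since $2J\subset J'$ and $5A^\vee\subset A$, the formula $(x,y)\mapsto(2x+y,\,5x+3y)$ defines a map
\begin{equation}\label{c}
(A^\vee\otimes J)\oplus(A\otimes J')\longrightarrow(A^\vee\otimes J')\oplus(A\otimes J),
\end{equation}
where all four lattices are regarded as sublattices of $A^\vee\otimes J$. For the same reason $(x,y)\mapsto(3x-y,\,-5x+2y)$ is well defined in the opposite direction, and it is the inverse of \eqref{c}. Combining \eqref{b} and \eqref{c}, we obtain
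\begin{align*}
(A^\vee\otimes J)\oplus\ZZ^{10}&\approx(A^\vee\otimes J)\oplus(A\otimes J')\oplus\ZZ^2\\
&\cong(A^\vee\otimes J')\oplus(A\otimes J)\oplus\ZZ^2\approx(A^\vee\otimes J')\oplus\ZZ^{10}.
\end{align*}
Together with \eqref{a}, this proves (2).
\end{proof}

\begin{prop}\label{n5}
The variety $X_5$ is rational.
\end{prop}

\begin{proof}
We start from Proposition \ref{odd} and apply Lemma \ref{tori}(4) twice:
\begin{align*}
X_5&\approx\TT(\Lambda^\eps\oplus\ZZ^{20})/\fS_5\\
&\approx\TT\big(\Lambda^\eps\oplus(A^\vee)^{\eps\delta}\oplus(A^\vee)^\eps\oplus\ZZ^{12}\big)/\fS_5\\
&\approx\TT\big((A^\vee)^\eps\oplus\ZZ^{22}\big)/\fS_5.
\end{align*}
The second line uses Lemma \ref{exchange}(2) with the faithful lattice $M_0=\Lambda^\eps$. The third line uses Lemma \ref{exchange}(1) for $\psi=\eps\delta$ with the faithful lattice $M_0=(A^\vee)^\eps$. The last variety is rational by Lemma \ref{circle}.
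\end{proof}

\begin{prop}\label{n7}
The variety $X_7$ is stably rational.
\end{prop}

\begin{proof}
By Proposition \ref{odd} and Lemmas \ref{tori}(5) and \ref{circle}, it suffices to prove $\Lambda^\eps\sim(A^\vee)^\eps$.

We first show that $\Lambda^\eps\sim\Omega^\eps$; without the twist, this is due to Lemire and Lorenz \cite{LL}. Let $C$ be the fiber product of $P$ and $\bigwedge^2U$ over $A$. From \eqref{flows} we get exact sequences
$$0\to\Omega^\eps\to C^\eps\to({\textstyle\bigwedge^2}U)^\eps\to0,\qquad 0\to\Lambda^\eps\to C^\eps\to P^\eps\to0.$$
Their classes are killed by $7$, and their last terms are signed permutation lattices. Lemma \ref{split} gives $\Omega^\eps\sim C^\eps\sim\Lambda^\eps$.

Now let $M$ be $\Omega$ or $A^\vee$. Then $e(M)\mid7$ by Lemmas \ref{tori}(2) and \ref{invertible}. The sequence
$$0\to M^\eps\to M\otimes\ZZ[C_2]\to M\to0$$
has class killed by $2$, so $M\otimes\ZZ[C_2]\approx M\oplus M^\eps$. Since $\Omega\sim A^\vee$ by Proposition \ref{seven}, Lemma \ref{tori}(3) yields
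$$\Omega\oplus\Omega^\eps\sim A^\vee\oplus(A^\vee)^\eps\sim\Omega\oplus(A^\vee)^\eps.$$
By Lemma \ref{invertible}, there is a lattice whose sum with $\Omega$ is a permutation lattice. Adding it to both sides, we get $\Omega^\eps\sim(A^\vee)^\eps$.
\end{proof}

\subsection{Composite degree cases}

The theorem of Katsylo and Schofield rests on the primary decomposition of central simple algebras. A $G_n$-torsor also records an involution, and the primary decomposition gives no control over it. We remove this extra datum by letting the Hermitian form vary. Let
$$\cG_n=(R_{k'/k}\GL_n)/\Un_1$$
act on $H_n$ by $g\cdot h=ghg^*$. The nondegenerate forms make up the homogeneous space $\cG_n/G_n$. Hence $\cG_n$ acts generically freely on $H_n^3$, and Lemma \ref{tools}(2) gives
\begin{equation}\label{net}
X_n\approx H_n^3/\cG_n.
\end{equation}
Over $\bar k$, this is the action of $(\GL_n\times\GL_n)/\Gm$ on representations of the Kronecker quiver with three arrows.

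\begin{lemm}\label{brauer}
Let $K\supset k$ be a field.
\begin{enumerate}
\item The map $\cG_n\to R_{k'/k}\PGL_n$ induces a bijection from $H^1(K,\cG_n)$ to the set of classes in $\ker(\cores\colon\Br K'\to\Br K)$ whose index divides $n$.
\item The twist of $\cG_n$ by any $\cG_n$-torsor over $K$ is a $K$-rational variety.
\end{enumerate}
\end{lemm}

\begin{proof}
The norm identifies $(R_{k'/k}\Gm)/\Un_1$ with $\Gm$. So $H^2(K,\Un_1)=\ker(\cores)$ by Hilbert's Theorem 90, and we have central extensions
$$1\to\Un_1\to R_{k'/k}\GL_n\to\cG_n\to1,\qquad 1\to\Gm\to\cG_n\to R_{k'/k}\PGL_n\to1.$$
A $\cG_n$-torsor determines an Azumaya $K'$-algebra $D$ of degree $n$, and the connecting map of the first extension sends the torsor to $[D]$. This map is injective, because the twisted groups $R_{K'/K}\GL_1(D)$ have trivial $H^1$. The connecting map of the second extension sends $D$ to $\cores[D]$, which determines the image. This proves (1).

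The twisted group in (2) is a $\Gm$-torsor over $R_{K'/K}\PGL_1(D)$, and the latter is an open subset of $R_{K'/K}\PP^{n^2-1}$.
\end{proof}

We can now adapt the argument of \cite{Katsylo,Schofield}.

\begin{prop}\label{primary}
Let $n=n_1\cdots n_s$ with pairwise coprime $n_i\ge2$ and $s\ge2$. Then
$$X_n\times\Af^{4n^2}\approx X_{n_1}\times\dots\times X_{n_s}\times\Af^m$$
for some $m$.
\end{prop}

\begin{proof}
Put $\cG=\cG_n$, $\cH=\prod\cG_{n_i}$ and $E=\bigoplus H_{n_i}^3$. The tensor product defines a homomorphism $f\colon\cH\to\cG$, which induces addition on Brauer classes. A class of index dividing $n$ is uniquely a sum of classes of index dividing the $n_i$. These are multiples of the given class, so they lie in $\ker(\cores)$ if it does. By Lemma \ref{brauer}(1), the map
\begin{equation}\label{bij}
f_*\colon H^1(K,\cH)\to H^1(K,\cG)
\end{equation}
is bijective for every field $K\supset k$.

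Let $Z=(E\times H_n^3)/\cH$, where $\cH$ acts on $H_n^3$ through $f$. By \eqref{net} and Lemma \ref{tools}(1),
$$Z\approx X_{n_1}\times\dots\times X_{n_s}\times\Af^{3n^2}.$$
Let $K=k(X_n)$, and let $\cE$ be the generic fiber of $H_n^3\dashrightarrow X_n$, which is a $\cG$-torsor over $K$. The generic fiber of $Z\dashrightarrow X_n$ is $Z_K=(E_K\times\cE)/\cH$. Since \eqref{bij} is surjective, $\cE=f_*\cF$ for an $\cH$-torsor $\cF$. Let $\widetilde E$, $\widetilde\cH$ and $\widetilde\cG$ be the twists of $E$, $\cH$ and $\cG$ by $\cF$, the groups being twisted by conjugation. The twist of $\cE$ is the trivial $\widetilde\cG$-torsor, so
$$Z_K\approx(\widetilde E\times\widetilde\cG)/\widetilde\cH,$$
where $\widetilde\cH$ acts on $\widetilde\cG$ by translation.

The generic fiber of $\widetilde E\times\widetilde\cG\dashrightarrow Z_K$ is an $\widetilde\cH$-torsor with an equivariant map to $\widetilde\cG$. So it induces the trivial $\widetilde\cG$-torsor. Since \eqref{bij} is injective over the function field of $Z_K$, it is itself trivial. Therefore
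$$Z_K\times\widetilde\cH\approx\widetilde E\times\widetilde\cG.$$
Both groups are $K$-rational by Lemma \ref{brauer}(2), and $\widetilde E$ is a vector space. We conclude that $Z\times\Af^{\dim\cH}\approx X_n\times\Af^{\dim E+\dim\cG}$. Finally, $\sum n_i^2\le sn^2/4^{s-1}\le n^2/2$, so
$$\dim E+\dim\cG=3\sum n_i^2+2n^2-1\le4n^2,$$
and the proposition follows.
\end{proof}

Putting all the cases together, we obtain the main result.

\begin{theo}\label{main}
Let $D$ be an Azumaya $k'$-algebra of degree $n$ with an involution $\tau$ which restricts to the conjugation of $k'$. For $r\ge2$, let $F$ be the field of rational invariants of $r$ symmetric elements of $D$ under the $k$-group $\operatorname{Aut}_{k'}(D,\tau)$.
\begin{enumerate}
\item If $n\le5$, then $F$ is rational over $k$.
\item If $n$ divides $420$, then $F$ is stably rational over $k$.
\item If $n$ divides $60$ and $r\ge6$, then $F$ is rational over $k$.
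\end{enumerate}
\end{theo}

\begin{proof}
The pair $(D,\tau)$ is a twist of $(M_n(k'),*)$ by a $G_n$-torsor (see \cite[\S29]{KMRT}). Hence $F\cong k(X_{n,r})$, and we may use \eqref{more}. Statement (1) was proved for $n\le2$ at the beginning of Subsection 3.2, and for $n=3,4,5$ in Propositions \ref{n3}, \ref{n4} and \ref{n5}. Since $420=4\cdot3\cdot5\cdot7$, statement (2) follows from (1) and Propositions \ref{n7} and \ref{primary}. Statement (3) follows from (1) and Proposition \ref{primary}.
\end{proof}

Let us give two applications. For $m\ge2$ and $n_1,\dots,n_m\ge2$, the group $G=\prod G_{n_i}$ acts on $V=H_{n_1}\otimes\dots\otimes H_{n_m}$. For the extension $\CC/\RR$, the space $V$ is spanned by the mixed states of $m$ particles with $n_1,\dots,n_m$ levels, and $k(V)^G$ is the field of \emph{local unitary invariants}.

\begin{coro}\label{LU}
If all $n_i\le5$, then $k(V)^G$ is rational. If all $n_i$ divide $420$, then it is stably rational, and it is rational for all but finitely many such tuples $(n_1,\dots,n_m)$.
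\end{coro}

\begin{proof}
Let $\fg_i\subset H_{n_i}$ be the traceless part, equipped with the trace form, and let
$$B_i=\{(a,b)\in\fg_i^2:\tr a^2\ne0,\ \tr ab=0\}.$$
Then $H_{n_i}^2$ is equivariantly birational to $B_i\times\Af^3$ with trivial action on $\Af^3$. So $G_{n_i}$ acts generically freely on $B_i$, and $X_{n_i}\approx B_i/G_{n_i}\times\Af^3$.

A vector of $V=\bigotimes(k\oplus\fg_i)$ has, among others, components $a_i\in\fg_i$ and $c_{ij}\in\fg_i\otimes\fg_j$. For each $i$ choose $j(i)\ne i$. Contract $c_{i\,j(i)}$ with $a_{j(i)}$, and let $b_i$ be the orthogonal projection of the result to $a_i^\perp$. For fixed general $a_1,\dots,a_m$, this is a linear map from the remaining components to $\bigoplus a_i^\perp$, with the equivariant section
$$(b_i)\mapsto\sum_i\frac{b_i\otimes a_{j(i)}}{\tr a_{j(i)}^2}.$$
Thus an open subset of $V$ is an equivariant vector bundle over $\prod B_i$. Its rank is $3m+e$, where
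$$e=\prod n_i^2-2\sum n_i^2\ge\Big(1-\frac{2m}{4^{m-1}}\Big)\prod n_i^2\ge4^m-8m\ge0.$$
By Lemma \ref{tools}(1), $V/G\approx\prod X_{n_i}\times\Af^e$, and the first two claims follow from Theorem \ref{main}. Choose $l$ such that $X_n\times\Af^l$ is rational for all $n\mid420$. Then $V/G$ is rational as soon as $4^m-8m\ge lm$, which excludes only finitely many tuples.
\end{proof}

\begin{coro}
If $n$ divides $420$, then the field of invariants of two $n\times n$ matrices over $k$ under simultaneous conjugation and simultaneous transposition is stably rational.
\end{coro}

\begin{proof}
Let $C_2$ act on $Z(n)$ by transposition and on a new variable $t$ by a sign. Then $Z(n)(t)^{C_2}$ is purely transcendental over $Z(n)^{C_2}$. It is also the function field of $X_n$ for the quadratic extension $k(t)/k(t^2)$, so Theorem \ref{main} applies.
\end{proof}

Any extension of Theorem \ref{main}(2) to a new value of $n$ would imply that $Z(n)$ is stably rational over $\bar k$, which is open for $n\nmid420$. We have not decided whether $X_n$ itself is rational for the divisors $n\ge6$ of $420$. It would also be interesting to know whether stable rationality of $Z(n)$ over $k$ always implies that of its unitary forms. Proposition \ref{primary} reduces the stable rationality of $X_n$ to prime power degrees, but in those degrees our proofs use more than the statement about $Z(n)$.

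\end{document}
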